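\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Spectral unions of three intervals tile: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shi's theorem that a spectral union of at most three
intervals tiles the real line.  If the lengths are not all equal, two of the
intervals can be glued together without changing the spectrum.  If they are
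equal, a tiling can be written down explicitly.  The only tools are Parseval's
identity and unitary matrices of order at most three.
\end{abstract}

\noindent\textbf{Keywords.}
Fuglede's conjecture, spectral sets, translational tilings, unions of
intervals, Parseval's identity.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 42A65; Secondary 52C22.

\section{Introduction}\label{sec:introduction}

Write $e(t)=e^{2\pi it}$, and let $\Omega\subset\R$ be bounded, measurable and
of positive measure.  A \emph{spectrum} of $\Omega$ is a set $\Lambda\subset\R$
for which the functions
\[
   e_\lambda(x)=|\Omega|^{-1/2}e(\lambda x),\qquad \lambda\in\Lambda,
\]
form an orthonormal basis of $L^2(\Omega)$.  A \emph{tiling set} for $\Omega$
is a countable set $T\subset\R$ with $\sum_{t\in T}\1_\Omega(x-t)=1$ almost
everywhere.  One says that $\Omega$ is \emph{spectral} if it has a spectrum,
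and that it \emph{tiles by translations} if it has a tiling set.

Fuglede \cite{fuglede} conjectured that these two properties are equivalent,
in every dimension.  This is true for convex bodies \cite{lev-matolcsi}.  For
general sets, Tao's counterexample \cite{tao} was followed by counterexamples
to both implications in dimension three \cite{km,fmm} and, in a recent
preprint, in dimension two \cite{zhang}.

On the line, \L aba \cite{laba} settled the case of two intervals.  For three
intervals, Bose, Anil Kumar, Krishnan and Madan \cite{bose-et-al} showed that
tiles are spectral.  Partial results on the converse appear in
\cite{bose-et-al,bose-madan}, and Shi \cite{shi} proved it in full.  Bell has
since extended Shi's method to four intervals \cite{bell-four} and to five
\cite{bell-few}.

The purpose of this note is to give a simpler proof of Shi's theorem.

\begin{theorem}[{\cite[Theorem~1.1]{shi}}]\label{thm:main}
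Every spectral set $\Omega\subset\R$ that agrees, outside a null set, with a
union of at most three bounded intervals tiles $\R$ by translations.
\end{theorem}

The same argument recovers Shi's description of these sets.

\begin{theorem}[{\cite[Theorem~1.2]{shi}}]\label{thm:trichotomy}
Let $\Omega$ be a spectral union of three disjoint intervals $I_j=[a_j,b_j)$
of lengths $\ell_j>0$, and let $L=|\Omega|$.  The intervals can be numbered so
that at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L\Z$ is a tiling set for $\Omega$;
\item $\ell_1=\ell_2=\ell_3=h=L/3$, so that the translates of $\Omega$ by
$h\Z$ cover $\R$ exactly three times;
\item $\ell_1+\ell_2=\ell_3=h=L/2$ and $b_1-a_2\in h\Z$, so that
$I_1\cup I_2$ and $I_3$ are both fundamental domains for $h\Z$, and the
translates of $\Omega$ by $h\Z$ cover $\R$ exactly twice.
\end{enumerate}
\end{theorem}

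\paragraph{Contributions and relation to previous work.}
The proof in \cite{shi} builds a self-adjoint extension of the derivative,
identifies the spectrum with the zero set of a secular determinant, and counts
these zeros by the argument principle.  It then derives cofactor identities,
classifies the boundary unitary, and applies a fiber lemma.  The papers
\cite{bell-four,bell-few} keep the determinant, the cofactors and the fibers,
and replace the zero count by the periodicity theorem of Iosevich and
Kolountzakis \cite{ik}.  We need none of these steps, and no result cited in
this note is used in the proofs.

Several of our ingredients are known.  The boundary unitary was studied by
Dutkay and Jorgensen \cite{dj-unitary,dj-momentum}.  The identity from which
we obtain it appears in Bose and Madan \cite{bose-madan} and, as motivation, in
\cite[Section~4]{shi}.  Lemma~\ref{lem:parseval} and
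equation~\eqref{eq:recurrence} are scalar forms of properties of the groups of
local translations of \cite{dj-unitary,dj-momentum}, which Ducasse, Dutkay and
Fernandez \cite{ddf} used to restrict the gaps of a spectral set.  Our use of
them was also suggested by weak tiling arguments \cite{lev-matolcsi,klm}.  The
gluing operation is the merging operation of Bell \cite[Section~2]{bell-few};
see also \cite[Section~4]{ddf}.  The equal-length case was treated in
\cite{laba,bose-et-al}, and our tiling set for it is a version of the one in
\cite[Lemma~7.1]{shi} that needs no rationality argument.

The main new step is the proof of Proposition~\ref{prop:unequal}, which finds
two intervals to glue directly from Parseval's identity.  Together with a
test-function argument for equal lengths, it turns the theorem into an
induction on the number of intervals.

\paragraph{Idea of the proof.}
Assume that $0\in\Lambda$, and let $G$ be the group of common periods of the
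exponentials $e_\lambda$.  Orthogonality gives a unitary matrix $U$ that
carries their values at the left endpoints to their values at the right
endpoints.  If the lengths are not all equal, completeness forces two diagonal
entries of $U$ to vanish.  In order at most three, some row of $U$ then has
only one nonzero entry, which means that a translation in $G$ moves one
interval to the end of another.  We glue these two intervals and repeat until
the lengths are equal.  At that stage we exhibit a $G$-invariant tiling set,
and such a set also works for the original $\Omega$.

\paragraph{Organization of the paper.}
After the notation of Section~\ref{sec:notation},
Section~\ref{sec:unequal} finds the intervals to be glued and
Section~\ref{sec:gluing} glues them.  Equal lengths are handled in
Section~\ref{sec:equal}, and both theorems follow in
Section~\ref{sec:completion}.  Section~\ref{sec:n-intervals} locates the two
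uses of the bound on the number of intervals.

\section{Notation and reductions}\label{sec:notation}

Changing $\Omega$ on a null set affects neither its spectra nor its tiling
sets.  We therefore assume that
\[
   \Omega=I_1\cup\dots\cup I_n,\qquad
   I_j=[a_j,b_j),\qquad \ell_j=b_j-a_j>0,\qquad L=|\Omega|,
\]
where the $I_j$ are pairwise disjoint.  They are allowed to be adjacent.
Inner products are conjugate-linear in the second argument.

Let $\Lambda$ be a spectrum of $\Omega$.  Multiplication by an exponential
$e(-\lambda_0x)$ is unitary on $L^2(\Omega)$, so we may translate $\Lambda$
and assume that $0\in\Lambda$.  Define the group
\[
   G=\{t\in\R:\ e(\lambda t)=1\text{ for all }\lambda\in\Lambda\},
\]
which depends only on $\Lambda$.  A set $T\subset\R$ is \emph{$G$-invariant}
if $T+G=T$.

\section{Unequal lengths and the boundary unitary}\label{sec:unequal}

We begin with one consequence of completeness and one of orthogonality.

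\begin{lemma}\label{lem:parseval}
For every nonempty finite set $X\subset\Omega$ there are numbers
$p_\lambda\ge0$ with $\sum_{\lambda\in\Lambda}p_\lambda=1$ such that the
function
\[
   m(t)=\sum_{\lambda\in\Lambda}p_\lambda\,e(\lambda t)
\]
satisfies $m(x-y)=0$ for all distinct $x,y\in X$.
\end{lemma}

\begin{proof}
Since the $I_j$ are half-open, there is an $\varepsilon>0$ for which the
intervals $[x,x+\varepsilon)$, $x\in X$, are disjoint subsets of $\Omega$.
The functions $f_x=\varepsilon^{-1/2}\1_{[x,x+\varepsilon)}$ are then
orthonormal in $L^2(\Omega)$, and
\[
   \ip{f_x}{e_\lambda}=c_\lambda\,e(-\lambda x),
   \qquad
   c_\lambda=(\varepsilon L)^{-1/2}\int_0^\varepsilon e(-\lambda u)\,du.
\]
With $p_\lambda=|c_\lambda|^2$, Parseval's identity reads
$\ip{f_y}{f_x}=m(x-y)$.  The case $x=y$ gives $\sum p_\lambda=1$, and the case
$x\ne y$ gives $m(x-y)=0$.
\end{proof}

\begin{corollary}\label{cor:packing}
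If $x,y\in\Omega$ are distinct, then $x-y\notin G$.
\end{corollary}

\begin{proof}
Take $X=\{x,y\}$ and note that $m=1$ on $G$.
\end{proof}

\begin{lemma}\label{lem:unitary}
There is a unitary $n\times n$ matrix $U=(u_{jk})$ such that
\begin{equation}\label{eq:boundary}
   e(\lambda b_j)=\sum_{k=1}^n u_{jk}\,e(\lambda a_k)
   \qquad(\lambda\in\Lambda,\ 1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Put $v_\lambda=(e(\lambda a_j))_{j=1}^n$ and
$w_\lambda=(e(\lambda b_j))_{j=1}^n$.  For all $\lambda,\mu\in\Lambda$,
\[
   \ip{w_\lambda}{w_\mu}-\ip{v_\lambda}{v_\mu}
   =2\pi i(\lambda-\mu)\int_\Omega e\bigl((\lambda-\mu)x\bigr)\,dx=0.
\]
Hence a linear combination of the $v_\lambda$ has the same norm as the
corresponding combination of the $w_\lambda$.  Thus
$v_\lambda\mapsto w_\lambda$ defines a linear isometry between two subspaces
of $\C^n$.  Extend it to a unitary map of $\C^n$.
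\end{proof}

The two lemmas combine to give the key step.

\begin{proposition}\label{prop:unequal}
Let $n\in\{2,3\}$, and suppose that $\ell_1\le\dots\le\ell_n$ and
$\ell_1<\ell_n$.  Then $b_1-a_2\in G$ or $b_2-a_1\in G$.
\end{proposition}

\begin{proof}
Put $s=\ell_2-\ell_1$.  Then $a_n+\ell_1\in I_n$, and $a_k+s\in I_k$ for
$k\ge2$ because $0\le s<\ell_k$.  Apply Lemma~\ref{lem:parseval} to
\[
   X=\{a_1,\dots,a_n\}\cup\{a_n+\ell_1\}\cup\{a_2+s,\dots,a_n+s\}.
\]
Multiplying \eqref{eq:boundary} by $p_\lambda e(\lambda t)$ and summing over
$\lambda$ gives
\begin{equation}\label{eq:recurrence}
   m(b_j+t)=\sum_{k=1}^n u_{jk}\,m(a_k+t)\qquad(t\in\R).
\end{equation}
At $t=-a_j$ this becomes $m(\ell_j)=u_{jj}$.  Since $a_n+\ell_1$ and $a_n$ are
distinct points of $X$, we get
\[
   u_{11}=m(\ell_1)=0.
\]
Now take $j=1$ and $t=s-a_1$ in \eqref{eq:recurrence}.  Then $b_1+t=\ell_2$,
so
\[
   u_{22}=m(\ell_2)=\sum_{k=2}^n u_{1k}\,m(a_k+s-a_1)=0,
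\]
because $a_k+s\in I_k$ and $a_1\in I_1$ are distinct points of $X$.

If $n=2$, the first row of $U$ is $(0,u_{12})$.  If $n=3$, the first two rows
are $(0,u_{12},u_{13})$ and $(u_{21},0,u_{23})$, and their orthogonality forces
$u_{13}=0$ or $u_{23}=0$.  In either case, for $(j,k)=(1,2)$ or $(j,k)=(2,1)$,
equation \eqref{eq:boundary} reduces to
\[
   e(\lambda b_j)=u_{jk}\,e(\lambda a_k)\qquad(\lambda\in\Lambda).
\]
Setting $\lambda=0$ gives $u_{jk}=1$, and therefore $b_j-a_k\in G$.
\end{proof}

\section{A gluing lemma}\label{sec:gluing}

The conclusion of Proposition~\ref{prop:unequal} allows us to lower the number
of intervals.

\begin{lemma}\label{lem:gluing}
Suppose that $j\ne k$ and $\tau=b_j-a_k\in G$, and put
\[
   \Omega'=(\Omega\setminus I_k)\cup(I_k+\tau).
\]
Then $\Omega'$ is the disjoint union of $[a_j,b_j+\ell_k)$ and the $n-2$
intervals $I_r$ with $r\ne j,k$.  It has spectrum $\Lambda$, and each of its
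$G$-invariant tiling sets is a tiling set for $\Omega$.
\end{lemma}

\begin{proof}
Define $\varphi:\Omega\to\Omega'$ by $\varphi(x)=x+\tau$ on $I_k$ and
$\varphi(x)=x$ elsewhere.  By Corollary~\ref{cor:packing}, $\varphi$ is
injective.  Since $I_k+\tau=[b_j,b_j+\ell_k)$, this gives the description of
$\Omega'$.  The bijection $\varphi$ preserves measure, so
$f\mapsto f\circ\varphi$ is a unitary map from $L^2(\Omega')$ onto
$L^2(\Omega)$.  It sends $e_\lambda$ to $e_\lambda$ for each
$\lambda\in\Lambda$, because $\tau\in G$.  Hence $\Lambda$ is a spectrum of
$\Omega'$.  Finally, if $T+\tau=T$, then $I_k$ and $I_k+\tau$ have the same
family of translates by $T$, and so
$\sum_{t\in T}\1_\Omega(x-t)=\sum_{t\in T}\1_{\Omega'}(x-t)$.
\end{proof}

\section{Equal lengths}\label{sec:equal}

When the lengths are equal, a single frequency determines a tiling.

\begin{proposition}\label{prop:equal}
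Let $n\le3$ and $\ell_1=\dots=\ell_n=h$.  Then $G\subset h\Z$, and $\Omega$
has a $G$-invariant tiling set.
\end{proposition}

\begin{proof}
Put $P(\lambda)=\sum_{j=1}^n e(\lambda a_j)$.  For
$\lambda\in\Lambda\setminus\{0\}$, the orthogonality of $e_\lambda$ and $e_0$
says that $P(\lambda)\int_0^h e(\lambda x)\,dx=0$.  Thus
\begin{equation}\label{eq:alternative}
   P(\lambda)=0\quad\text{or}\quad\lambda\in h^{-1}\Z
   \qquad\text{for every }\lambda\in\Lambda.
\end{equation}

\emph{The lattice $h\Z$.}
Define $f\in L^2(\Omega)$ by $f(x)=e((x-a_j)/h)$ for $x\in I_j$.  Then
\[
   \ip{f}{e_\lambda}
   =L^{-1/2}\,\overline{P(\lambda)}\int_0^h e\bigl((h^{-1}-\lambda)x\bigr)\,dx.
\]
By \eqref{eq:alternative}, this vanishes for every $\lambda\in\Lambda$ other
than $1/h$.  Since $f\ne0$, completeness shows that $1/h\in\Lambda$ and that
$f$ is a constant multiple of $e_{1/h}$.  The first fact gives $G\subset h\Z$.
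The second says that $e(a_j/h)$ does not depend on $j$, so all the $a_j$ lie
in $a_1+h\Z$.

\emph{A frequency.}
We claim that, for some $\xi\in\Lambda$, the numbers
$\xi a_1,\dots,\xi a_n$ form a coset of $\frac1n\Z/\Z$ in $\R/\Z$.  For $n=1$
take $\xi=0$.  For $n\ge2$, Corollary~\ref{cor:packing} provides
$\xi\in\Lambda$ with $\xi(a_2-a_1)\notin\Z$.  As $a_2-a_1\in h\Z$, we have
$\xi\notin h^{-1}\Z$, and so $P(\xi)=0$ by \eqref{eq:alternative}.  Two unit
complex numbers with sum zero are antipodal.  If three have sum zero, then the
sum of any two has modulus one, so any two make an angle of $2\pi/3$.  This
proves the claim.

\emph{The tiling.}
Set
\[
   T=\bigl\{t\in h\Z:\ \xi t\in[0,\tfrac1n)+\Z\bigr\}.
\]
This set is $G$-invariant, since $G\subset h\Z$ and $\xi G\subset\Z$.  Given
$x\in\R$, let $a$ be the point of $a_1+h\Z$ with $x\in[a,a+h)$.  For
$t\in h\Z$, we have $x\in I_j+t$ if and only if $t=a-a_j$.  The $n$ numbers
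$\xi(a-a_j)$ form a coset of $\frac1n\Z/\Z$, so exactly one of them lies in
$[0,\frac1n)$ modulo $1$.  Hence $x\in I_j+t$ for exactly one pair $(j,t)$ with
$t\in T$, and $T$ is a tiling set.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n\le3$ that $\Omega$ has a $G$-invariant tiling set.
If all the lengths are equal, and in particular if $n=1$, this is
Proposition~\ref{prop:equal}.  Otherwise, number the intervals in order of
increasing length.  Proposition~\ref{prop:unequal} and Lemma~\ref{lem:gluing}
give a union $\Omega'$ of $n-1$ intervals with the same spectrum $\Lambda$,
and hence the same group $G$.  By induction, $\Omega'$ has a $G$-invariant
tiling set.  By Lemma~\ref{lem:gluing}, it is also a tiling set for $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
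If the three lengths are equal, we are in case (ii).  If not,
Proposition~\ref{prop:unequal} lets us number the intervals so that
$b_1-a_2\in G$.  Gluing gives two intervals, of lengths $\ell_1+\ell_2$ and
$\ell_3$, whose union has spectrum $\Lambda$.  If both lengths equal $h$, then
$G\subset h\Z$ by Proposition~\ref{prop:equal}, and (iii) holds.  If they
differ, we glue once more and reach a single interval of length $L$ with
spectrum $\Lambda$.  Then $G\subset L\Z$ by Proposition~\ref{prop:equal}, so
$L\Z$ is a $G$-invariant tiling set for this interval.  Two applications of
Lemma~\ref{lem:gluing} give (i).
\end{proof}

\section{Extensions and limitations for \texorpdfstring{$n$}{n} intervals}
\label{sec:n-intervals}

The hypothesis $n\le3$ was used twice.

\paragraph{Unequal lengths.}
The three lemmas, and the identities $u_{11}=u_{22}=0$ in the proof of
Proposition~\ref{prop:unequal}, hold for any number of intervals.  For
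$n\ge4$, however, zeros on the diagonal of a unitary matrix do not force a row
with only one nonzero entry.

\paragraph{Equal lengths.}
The first step in the proof of Proposition~\ref{prop:equal} also works for
every $n$.  The second does not, because four or more unit complex numbers
with sum zero need not form a regular polygon.  For four and five intervals we
refer to \cite{bell-four,bell-few}; we do not reprove those results here.

\end{document}
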